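\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}

\title{The nonlinear Klein--Gordon equation on metric graphs: Necessity of the sum rule for elastic transmission of the kink soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Klein--Gordon ($\phi^4$) equation on metric graphs with weighted continuity and Kirchhoff conditions. A sum rule for the nonlinearities is known to give a kink that crosses a vertex without reflection. We prove the converse, with no travelling-wave ansatz and no small parameter. Call a solution elastic if it approaches incoming kinks as $t\to-\infty$ and outgoing kinks of arbitrary speeds as $t\to+\infty$, at a rate $|t|^{-\nu}$, $\nu>1/2$, in the energy norm. On a star graph an elastic solution exists if and only if the sum rule holds, and it is then the explicit kink. In an explicit range of parameters no rate is needed as $t\to+\infty$. We extend the classification to a class of tree and loop graphs at every speed, and to every finite graph with one incoming bond at all but finitely many speeds.
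\end{abstract}

\section{Introduction}

Solitary waves carry energy through many nonlinear media, and the kink of the nonlinear Klein--Gordon equation is a standard model of a domain wall. A branched medium is described by a metric graph, that is, by intervals (bonds) joined at vertices. The basic question is when a soliton can cross the vertices without loss.

A sum rule for the inverse nonlinearities that gives such transmission was found for the nonlinear Schr\"odinger equation in \cite{NLS}, and later related to transparent boundary conditions in \cite{Transp}. Analogous rules are known for the sine-Gordon and Dirac equations \cite{SG,Dirac}. For the Klein--Gordon kink, Asadov, Sabirov and Aripov \cite{ASA} obtained the rule $1/b_1=1/b_2+1/b_3$ on a star graph, and its versions on a tree and a loop. A simulation in \cite{ASY} shows reflection when the rule is violated. In \cite{ASA,ASY} the rule comes from substituting a travelling wave into the vertex conditions. This does not exclude a kink that deforms near the vertices and then re-forms without loss, possibly at other speeds. The rigorous results on soliton--vertex collisions that we know of treat the Schr\"odinger equation in limiting regimes: fast solitons split \cite{ACFN} and slow solitons are reflected \cite{CN}.

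In this paper we exclude such behaviour at every speed and for every size of the violation. The main step is a rigidity statement on the half-line: a solution that is exponentially close to one travelling kink as $t\to\pm\infty$ equals that kink. Comparing the spatial decay imposed by the two ends of time is the strategy of Martel and Merle \cite{MM} for soliton collisions in the quartic KdV equation, and Liu and Yang \cite{LY} recently combined it with a Laplace transform. Here we use a two-dimensional Laplace transform and improve the decay repeatedly, until the difference must vanish. We also use three standard tools: localized energy--momentum functionals \cite{MMT}, the Bogomolny decomposition \cite{Bog}, and the Darboux factorization \cite{Crum}. Our definition of elasticity includes a rate of convergence. It is weaker than the exponential rate under which multi-kinks on the line are classified in \cite{CJ}.

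Section 2 formulates the problem. Section 3 proves the necessity of the sum rule on star graphs. Section 4 treats trees, loops and arbitrary finite graphs, and Section 5 contains the conclusions.

\section{Formulation of the problem}

Let $\Gamma$ be a connected metric graph with finitely many bonds. The semi-infinite bonds are called \emph{leads} and carry the coordinate $x\in[0,\infty)$. The finite bonds, of lengths $L_e$, form the \emph{core}. As in \cite{ASA}, we take on each bond
\[
\partial_t^2q_e-\partial_x^2q_e-q_e+b_eq_e^3=0,\qquad b_e>0 .
\]
At each vertex $\alpha_eq_e$ is continuous and $\sum_e\alpha_e^{-1}\partial q_e=0$. Here $\alpha_e>0$, and $\partial$ is the derivative directed from the vertex into the bond.

Put $u=\sqrt{b_e}\,q_e$ and $w_e=1/b_e$. A solution can approach the vacuum $u=\pm1$ near a vertex only if $\alpha_e/\sqrt{b_e}$ is the same on all bonds at that vertex. We therefore assume this, and the problem becomes
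\begin{equation}\label{kg}
u_{tt}-u_{xx}+U'(u)=0,\qquad U(u)=\tfrac14(1-u^2)^2,
\end{equation}
\begin{equation}\label{vc}
u\ \text{is continuous},\qquad \sum_{e\ni p}w_e\,\partial u_e(p)=0\quad\text{at every vertex }p .
\end{equation}
Solutions are real, defined for all $t$, of class $C^2$ on each closed bond, and such that $(u_t,u_x,1-u^2)$ is continuous in $t$ with values in $L^2$. The densities
\[
\cE=\tfrac12(u_t^2+u_x^2)+U,\qquad \cP=-u_tu_x,\qquad \cT=\cE-2U
\]
satisfy $\cE_t+\cP_x=0$, $\cP_t+\cT_x=0$ and $|\cP|\le\cE$. The energy $\sum_ew_e\int_e\cE\,dx$ is conserved, and so $u$ is bounded. We use the notation
\[
K(y)=\tanh\frac y{\sqrt2},\qquad W(u)=\frac{u-u^3/3}{\sqrt2},\qquad M=W(1)-W(-1).
\]
Thus $K'=W'(K)$ and $U=W'^2/2$. For a speed $v$ we write $\gamma=(1-v^2)^{-1/2}$. A kink of speed $v$ has energy $M\gamma$. The constants $C,\delta>0$ may change from line to line.

\medskip\noindent\emph{Elastic solutions.}
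Divide the leads into incoming ones ($\sigma_j=-1$) and outgoing ones ($\sigma_j=1$). Take speeds $v_j\in(0,1)$ and positions $y_j(t)$ with $y_j(t)/|t|\to v_j$. Let $d(t)$ be the sum over all bonds of the $H^1\times L^2$ distances from $(u,u_t)$ to the following state.
\begin{itemize}
\item For $t<0$: the pair $(K,\gamma_jv_jK')$ evaluated at $\gamma_j(x-y_j(t))$ on each incoming lead, and $(-1,0)$ on all other bonds.
\item For $t>0$: the pair $(K,\gamma_jv_jK')$ evaluated at $\gamma_j(y_j(t)-x)$ on each outgoing lead, and $(1,0)$ on all other bonds.
\end{itemize}
We call $u$ \emph{elastic} if, for some $v_j$ and $y_j$,
\begin{equation}\label{el}
d(t)=O(|t|^{-\nu})\quad\text{as }t\to\pm\infty,\quad\text{for some }\nu>\tfrac12 .
\end{equation}
No relation between the speeds is assumed, and nothing is assumed about the collision itself. The symmetry $u(x,t)\mapsto-u(x,-t)$ exchanges the two ends of time and the two kinds of leads.

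\medskip\noindent\emph{Balanced graphs.}
We call $\Gamma$ \emph{balanced} if there is a function $h$ on $\Gamma$ that satisfies \eqref{vc}, has constant slope $\pm1$ on each bond, and has slope $\sigma_j$ on lead $j$. Orient the bonds by increasing $h$. Then the Kirchhoff condition for $h$ is the sum rule
\begin{equation}\label{sr}
\sum_{e\ \text{entering}\ p}\frac1{b_e}=\sum_{e\ \text{leaving}\ p}\frac1{b_e},
\end{equation}
and the continuity of $h$ says that oriented paths with common ends have equal lengths. On a balanced graph
\begin{equation}\label{sol}
u=K\big(\gamma(vt-h)\big),\qquad 0<v<1,
\end{equation}
is an elastic solution, and a constant may be added to $h$. This is the construction of \cite{ASA}. We shall also need a simple uniqueness statement.

\begin{lemma}\label{uniq}
Two solutions of \eqref{kg} on a lead coincide if they have the same values at $x=0$ and converge exponentially to $(-1,0)$ in $H^1\times L^2$ as $t\to-\infty$. Two solutions on $\Gamma$ coincide if they agree on all leads and converge in this way on the core.
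\end{lemma}

\begin{proof}
The difference solves $z_{tt}-z_{xx}+2z=Vz$ with $|V|\le C\min(1,e^{\delta t})$. Its energy $n=\sum w_e\int(z_t^2+z_x^2+2z^2)$ has no boundary flux, so $n'\le C\min(1,e^{\delta t})\,n$. Since $n(-\infty)=0$, we get $n\equiv0$.
\end{proof}

\section{The kink soliton on the star graph: necessity of the sum rule}

\begin{theorem}\label{star}
On any graph $\Gamma$, an elastic solution is exactly a travelling kink on every lead:
\begin{equation}\label{leads}
u_j(x,t)=K\big(\gamma_j(v_jt-\sigma_jx+c_j)\big)\qquad(x\ge0,\ t\in\R).
\end{equation}
On a star graph, with any numbers of incoming and outgoing leads, an elastic solution exists if and only if \eqref{sr} holds. Every elastic solution then has the form \eqref{sol}.
\end{theorem}

We first show that the convergence in \eqref{el} is automatically exponential.

\begin{lemma}\label{expo}
If $d(t)=O(t^{-\nu})$ as $t\to+\infty$ with $\nu>1/2$, then $d(t)=O(e^{-\delta t})$ for a choice $y_j=v_jt+c_j$. The analogous statement holds as $t\to-\infty$.
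\end{lemma}

\begin{proof}
By symmetry we consider large positive $t$. The index $j$ runs over the outgoing leads. Choose $\theta\in(0,1)$ so close to $1$ that
\[
\Lambda=1+\frac{1/\theta-1}{1-\max v_j}<2\nu .
\]
Put $x_j=\theta v_jt$. Let $\beta=\min(x/(\theta t),v_j)$ on outgoing lead $j$, and $\beta=0$ on all other bonds. Define
\[
F(t)=\sum_ew_e\int_e(\cE-\beta\cP)\,dx-\sum_j\frac{w_jM}{\gamma_j}.
\]
Let $N(t)\ge0$ be the first sum with the half-lines $x>x_j$ removed. The conservation laws and $\cT\le\cE$ give
\begin{equation}\label{Fp}
F'=-\frac1t\sum_jw_j\int_0^{x_j}\Big(\frac\cT\theta-\beta\cP\Big)dx\ \ge\ -\frac\Lambda tN .
\end{equation}

\emph{Bounds for $F$.} Put $G(u)=W(1)-W(u)=(1-u)^2(2+u)/(3\sqrt2)$. On lead $j$,
\[
\cE-v_j\cP=B_j+\frac{\partial_xG(u)}{\gamma_j},\qquad
B_j=\tfrac12(u_t+v_ju_x)^2+\tfrac12\Big(\frac{u_x}{\gamma_j}+W'(u)\Big)^2 .
\]
Both squares vanish on the reference kink. Also $G(u)\ge0$ at $x_j$, and $G(u)\to M$ as $x\to\infty$. Hence
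\begin{equation}\label{Fup}
F\le N+\sum_jw_j\int_{x_j}^\infty B_j\,dx\le C\big(d(t)^2+e^{-\delta t}\big).
\end{equation}
For a lower bound, put $\omega=e^{-(x-x_j)/4}$ and integrate by parts:
\[
\int_{x_j}^\infty(\cE-v_j\cP)\,dx-\frac M{\gamma_j}
=\int_{x_j}^\infty\Big[\omega(\cE-v_j\cP)+(1-\omega)B_j-\frac{\omega G(u)}{4\gamma_j}\Big]dx .
\]
For $x_j\le x\le(1+\theta)v_jt/2$ we have $0\le u\le2$, and so $G\le2U\le2(\cE-v_j\cP)$. The integral of $\omega|G|$ over larger $x$ is $O(e^{-\delta t})$. Therefore
\begin{equation}\label{Flow}
F\ge N+\sum_jw_j\int_{x_j}^\infty\Big[\tfrac12\omega(\cE-v_j\cP)+(1-\omega)B_j\Big]dx-Ce^{-\delta t}.
\end{equation}

By \eqref{Fp} and \eqref{Flow}, $(t^\Lambda F)'\ge-Ce^{-\delta t}$. By \eqref{Fup} and \eqref{Flow}, $t^\Lambda F\to0$. Integrating from $t$ to $\infty$ gives $F\le Ce^{-\delta t}$. Since $B_j\le C\cE$, inequality \eqref{Flow} now gives
\begin{equation}\label{small}
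N+\sum_j\int_0^\infty B_j\,dx\le Ce^{-\delta t}.
\end{equation}
This proves the claim on the core and the incoming leads, where $u$ is uniformly close to $1$.

\emph{The outgoing leads.} Fix $j$ and drop the index. Let $Y(t)$ be a zero of $u(\cdot,t)$, so that $Y-y\to0$. Put $K_Y=K(\gamma(Y-x))$ and $f=u-K_Y$. Then
\[
f_x=\frac\gamma{\sqrt2}(u+K_Y)f+\big(u_x+\gamma W'(u)\big),\qquad f(Y)=0 .
\]
We have $u+K_Y<-1$ for $x>Y+C$ and $u+K_Y>1$ for $x<Y-C$. Solving outwards from $Y$ thus gives a kernel bounded by $Ce^{-|x-x'|/\sqrt2}$, and \eqref{small} yields $\|f\|_{H^1}\le Ce^{-\delta t}$.

Let $I(t)=\int_0^\infty(W(u)-W(-1))\,dx$. Since $W$ and $K$ are odd, $I=MY+O(e^{-\delta t})$. By \eqref{small},
\[
I'=\int_0^\infty W'(u)u_t\,dx=-v\int_0^\infty W'(u)u_x\,dx+O(e^{-\delta t})=vM+O(e^{-\delta t}).
\]
Hence $Y=vt+c+O(e^{-\delta t})$. The estimate for $u_t$ follows from the one for $u_t+vu_x$.
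\end{proof}

The next lemma shows that an exponentially localized solution of the linearized equation inherits the decay of its source. For $\xi\in\R^2$ and $X=(x,t)$, write $f\in H^1_\xi$ if $e^{\xi\cdot X}f\in H^1(\R^2)$, and define $L^2_\xi$ in the same way. Put $\Box=\partial_t^2-\partial_x^2$ and
\[
K_*=K\big(\gamma(vt-x+c)\big),\qquad P=\Box+3K_*^2-1 .
\]

\begin{lemma}\label{weights}
Let $\Omega\subset\R^2$ be open and convex with $0\in\Omega$. Suppose that $Z\in H^1_\xi$ for all $\xi$ near $0$, and that $PZ\in L^2_\xi$ for all $\xi\in\Omega$. Then $Z\in H^1_\xi$ for all $\xi\in\Omega$.
\end{lemma}

\begin{proof}
We pass to the coordinates $y=\gamma(vt-x+c)$, $s=\gamma(t-vx)$, keeping the name $\Omega$ for the transformed set of weights. Then $P=\partial_s^2+L$ with $L=-\partial_y^2+3K(y)^2-1$.

Let $\cS'(\Omega)$ be the space of distributions $f$ such that $e^{\xi\cdot X}f$ is tempered for all $\xi\in\Omega$. By \cite[Theorem 7.4.2]{Hor}, the Fourier--Laplace transform identifies $\cS'(\Omega)$ with the holomorphic functions on the tube $\R^2+i\Omega$ that are polynomially bounded when the imaginary part stays in a compact subset of $\Omega$.

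\emph{Division.} Let $Q$ be either $\partial_s^2-\partial_y^2+2$ or $\partial_s-ir$ with $r\in\R$. We claim that if $f\in\cS'(\Omega_0)$ for a small ball $\Omega_0$ about $0$, and $g=Qf\in\cS'(\Omega)$, then $f\in\cS'(\Omega)$. The argument is of the classical Malgrange--Ehrenpreis type.

Let $q(\lambda_y,\lambda_s)$ be the symbol of $Q$. On the tube over $\Omega_0$ we have $\hat g=q\hat f$, so $\hat g$ vanishes there on the curve $q=0$. In the first case this curve is parametrized by
\[
(\lambda_y,\lambda_s)=\sqrt2\,\big(\sinh(a+ib),\cosh(a+ib)\big),\qquad a,b\in\R,
\]
with imaginary part $\sqrt2\sin b\,(\cosh a,\sinh a)$. Moving $b$ to the nearest multiple of $\pi$ joins any point of the curve in $\R^2+i\Omega$ to a real point, without leaving the tube. In the second case the curve meets the tube in a strip, which also contains real points.

By the identity theorem, $\hat g$ vanishes on the curve throughout $\R^2+i\Omega$. Since $dq\ne0$ on the curve, $\hat g/q$ is holomorphic. It is also polynomially bounded. Indeed, $q$ has constant leading coefficient and at most two roots in $\lambda_s$. So one of the circles of radii $\varepsilon,3\varepsilon,5\varepsilon$ about a given $\lambda_s$ keeps distance at least $\varepsilon$ from the roots, and the maximum principle applies. This proves the claim.

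\emph{Removing the potential.} Put $A_n=\partial_y+nK/\sqrt2$ and $L_0=-\partial_y^2+2$. Direct computation gives
\[
A_2^*A_2=L,\qquad A_2A_2^*=A_1^*A_1+\tfrac32,\qquad A_1A_1^*+\tfrac32=L_0 .
\]
Hence $A=A_1A_2$ satisfies $AL=L_0A$ and $A^*A=L(L-\frac32)$. All these operators preserve $\cS'(\Omega)$. From $(\partial_s^2+L_0)AZ=APZ$ and the claim we get $AZ\in\cS'(\Omega)$. Next,
\[
\partial_s^2\big(\partial_s^2+\tfrac32\big)Z=A^*AZ-\big(L-\partial_s^2-\tfrac32\big)PZ\in\cS'(\Omega).
\]
Four applications of the claim, with $r=0,0,\pm\sqrt{3/2}$, give $Z\in\cS'(\Omega)$.

\emph{Regularity.} Take $\xi\in\Omega$ with $|\xi_y|\ne|\xi_s|$. By the polynomial bound, $e^{\xi\cdot X}Z\in H^n$ for some integer $n\le0$. For real $\lambda$, the symbol of $\Box$ at $\lambda+i\xi$ is a product of two linear factors with nonzero imaginary parts, and its modulus is at least $c(1+|\lambda|)$. The equation $\Box Z=PZ-(3K^2-1)Z$ therefore raises $n$ by one, as long as $n\le0$. So $Z\in H^1_\xi$. The set of such $\xi$ is convex, and hence contains $\Omega$.
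\end{proof}

\begin{proposition}\label{rigid}
Let $u$ solve \eqref{kg} on $[0,\infty)\times\R$, with no boundary condition. Let $z=u-K(\gamma(vt-\sigma x+c))$, where $0<v<1$ and $\sigma=\pm1$. If
\[
\|(z,z_t)(t)\|_{H^1\times L^2(0,\infty)}\le Ce^{-\delta|t|}\qquad(t\in\R),
\]
then $z\equiv0$.
\end{proposition}

\begin{proof}
By symmetry we may take $\sigma=1$. As $t\to-\infty$, the energy of $u$ on the half-line decays exponentially. For $R\ge2|t|$, the inequality $|\cP|\le\cE$ gives
\[
\int_R^\infty\cE(x,t)\,dx\le\int_0^\infty\cE(x,t-R)\,dx\le Ce^{-\delta R}.
\]
Since $|W(u(x))-W(-1)|\le\int_x^\infty\cE$, for large $R$ the function $u$ stays close to $-1$ on $x>R$, and $(u+1)^2\le CU$ there. The kink $K_*$ is also exponentially close to $-1$ in this region. Using the hypothesis for the remaining values of $R$, we obtain
\[
\int_R^\infty(z^2+z_x^2+z_t^2)\,dx\le Ce^{-\delta(R+|t|)}\qquad(R\ge0,\ t\in\R).
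\]
Thus $e^{\varepsilon(x+|t|)}z\in H^1((0,\infty)\times\R)$ for some $\varepsilon>0$.

Fix $x_0>0$ and a smooth cutoff $\zeta(x)$ equal to $0$ for $x\le x_0/2$ and to $1$ for $x\ge x_0$. Then $Z=\zeta z$ is defined on $\R^2$ and satisfies
\begin{equation}\label{Z}
PZ=-\zeta\,(3K_*+z)z^2-J,\qquad J=2\zeta'z_x+\zeta''z .
\end{equation}
Put $\Omega_a=\{-\varepsilon<\xi_x<a,\ |\xi_t|<\varepsilon\}$. We know that $Z\in H^1_\xi$ on $\Omega_\varepsilon$. Suppose that this holds on $\Omega_a$, and let $\xi\in\Omega_{2a}$. Then $e^{\xi\cdot X/2}z$ belongs to $H^1((0,\infty)\times\R)$, and hence to $L^4$. So the first term on the right of \eqref{Z} is in $L^2_\xi$. So is $J$, which is supported in $x\le x_0$. Lemma \ref{weights} gives $Z\in H^1_\xi$ on $\Omega_{2a}$. By induction, $e^{ax}Z\in H^1(\R^2)$ for every $a>0$.

The symbol of $e^{ax}\Box e^{-ax}$ has modulus $|\lambda_x+ia-\lambda_t|\,|\lambda_x+ia+\lambda_t|\ge a^2$. Also $|\Box Z|\le C|Z|+|J|$ by \eqref{Z}. Plancherel's theorem gives
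\[
(a^2-C)\,\|e^{ax}Z\|_{L^2}\le e^{ax_0}\|J\|_{L^2}.
\]
Letting $a\to\infty$, we find $z=0$ for $x>x_0$. Since $x_0$ was arbitrary, $z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
By Lemma \ref{expo}, on each lead $u$ converges exponentially to a kink of the form \eqref{leads} at one end of time. At the other end, $u$ and this kink converge exponentially to the same vacuum. Proposition \ref{rigid} gives \eqref{leads}. On a star graph, continuity at the vertex makes $\gamma_jv_j$ and $\gamma_jc_j$ independent of $j$. The Kirchhoff condition then reads $\sum_j\sigma_jw_j=0$, which is \eqref{sr}. The converse is given by \eqref{sol}.
\end{proof}

With one incoming lead, the hypotheses at $t=+\infty$ can be changed in two ways. Part (a) below concerns the reflected wave alone, and part (b) needs no rate.

\begin{theorem}\label{norate}
Consider a star graph with one incoming lead $e_0$, and put $\rho=b_0\sum_{j\ne0}1/b_j$. Let $u$ satisfy \eqref{el} as $t\to-\infty$, with incoming speed $v$.

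(a) If $\rho\ne1$, then $\|(u_0-1,\partial_tu_0)\|_{H^1\times L^2}$ is not $O(e^{-\delta t})$ as $t\to+\infty$, for any $\delta>0$.

(b) If $\rho>1$ and $\rho^2-\rho^4/\gamma^2<1$, then $d(t)$ does not tend to $0$ as $t\to+\infty$, for any outgoing speeds and positions. The second condition holds for every $\rho$ when $v<\sqrt3/2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{expo} and \ref{uniq}, all outgoing leads carry the same function $u_1$. The Kirchhoff condition becomes $\partial_xu_0=-\rho\,\partial_xu_1$ at $x=0$.

(a) If the norm decays exponentially, Proposition \ref{rigid} gives $u_0=K(\gamma(vt+x+c))$. Lemma \ref{uniq} gives $u_1=K(\gamma(vt-x+c))$, and so $\rho=1$.

(b) Suppose $d(t)\to0$. The outgoing kinks have a common speed $v'$, and energy conservation gives $\gamma=\rho\gamma'$. Hence $(\rho v')^2=\rho^2-\rho^4/\gamma^2<1$.

Define $F$ and $N$ as in Lemma \ref{expo}, but with $\beta=v'$ on the outgoing leads and $\beta=-\rho v'$ on $e_0$. Since $|\beta|<1$, the quantity $N$ still controls the energy of its region. The proofs of \eqref{Fup} and \eqref{Flow} used only $d\to0$, so both remain valid. Because $\sum_ew_e\beta_e=0$, the terms $u_t^2/2-U$ cancel at the vertex, and
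\[
F'=-\sum_ew_e\beta_e\cT_e(0,t)=\tfrac12\,w_0\rho v'(\rho^2-1)\,\big(\partial_xu_1(0,t)\big)^2\ge0 .
\]
Since $F\to0$, we have $F\le0$. Then \eqref{Flow} gives \eqref{small}, and the rest of the proof of Lemma \ref{expo} shows that $u$ is elastic. This contradicts Theorem \ref{star}. Finally, $\rho^2-\rho^4/\gamma^2\le\gamma^2/4$, which is less than $1$ for $v<\sqrt3/2$.
\end{proof}

\section{Extensions to other topologies of metric graphs}

Now let the core contain at least one bond. Theorem \ref{star} determines an elastic solution on the leads, but reflections inside the core could still cancel each other. We control them through the first two terms in the tail of the kink.

\begin{lemma}\label{tails}
All the speeds of an elastic solution have a common value $v$. Put $\kappa=\sqrt2\,\gamma$ and $k=\sqrt{4\kappa^2-6}$. There are functions $\varphi>0$, $\tilde\varphi>0$ and $\chi$ on $\Gamma$, all satisfying \eqref{vc}, such that
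\begin{equation}\label{ode}
\varphi''=\kappa^2\varphi,\qquad\tilde\varphi''=\kappa^2\tilde\varphi,\qquad-\chi''+k^2\chi=D:=\kappa^2\varphi^2-\varphi'^2 .
\end{equation}
The function $D$ is a constant $D_e$ on each bond. On lead $j$,
\begin{equation}\label{onleads}
\varphi=2e^{\kappa(c_j-\sigma_jx)},\qquad\varphi\tilde\varphi=4,\qquad\chi=0 .
\end{equation}
If $\varphi=2e^{-\kappa h}$ with $h$ of constant slope $\pm1$ on each bond, then $\Gamma$ is balanced and $u$ is given by \eqref{sol}.
\end{lemma}

\begin{proof}
We start with a linear estimate on the core as $t\to-\infty$. Let $f$ be continuous and solve $f_{tt}-f_{xx}+2f=g$, with $\sum w_e\partial f(p)=m_p(t)$, where the sum is over the finite bonds at $p$. Put $n^2=\sum w_e\int(f_t^2+f_x^2+2f^2)$. Suppose that $n\to0$ and that $\|g\|_{L^2}+|m_p|+|m_p'|\le Ce^{at}$ with $a>0$. Then
\[
\frac d{dt}\Big(\frac{n^2}2+\sum_pm_pf(p)\Big)=\sum_ew_e\int_egf_t\,dx+\sum_pm_p'f(p)\le Ce^{at}n .
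\]
Integration gives $n(t)^2\le Ce^{at}\sup_{s\le t}n(s)$, and therefore $n=O(e^{at})$.

The function $\eta=u+1$ solves $\eta_{tt}-\eta_{xx}+2\eta=3\eta^2-\eta^3$. It is exponentially small on the core by Lemma \ref{expo}, and its data $m_p$ are given explicitly by \eqref{leads}. Put $\mu_j=\sqrt2\gamma_jv_j$ and $\mu=\min\mu_j$. The linear estimate improves any decay rate $a$ of $\eta$ to $\min(2a,\mu)$, so $\eta=O(e^{\mu t})$ on the core.

On the leads, let $\varphi$ be the coefficient of $e^{\mu t}$ in $\eta$. It is positive if $\mu_j=\mu$ and zero otherwise. On the core, let $\varphi$ be the continuous solution of $\varphi''=(2+\mu^2)\varphi$ for which all the Kirchhoff sums in \eqref{vc} vanish. It exists by the Lax--Milgram theorem. The linear estimate gives $\eta-e^{\mu t}\varphi=o(e^{\mu t})$ on the core. Since $u$ is continuous on $\Gamma$, so is $\varphi$.

The maximum principle gives $\varphi\ge0$. If $\varphi$ vanished at a point, all its derivatives there would be nonnegative with zero weighted sum, and hence zero. By connectedness $\varphi$ would then vanish identically. So $\varphi>0$ and all $\mu_j$ equal $\mu$. The speeds therefore agree, and $2+\mu^2=\kappa^2$, $2+4\mu^2=k^2$.

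On the leads we now have $\eta=e^{\mu t}\varphi+e^{2\mu t}\psi+O(e^{3\mu t})$, locally in $x$, with $\psi=-\varphi^2/2$. Extend $\psi$ to the core, as above, by solving $-\psi''+k^2\psi=3\varphi^2$. On the core the linear estimate gives first $\eta-e^{\mu t}\varphi=O(e^{2\mu t})$, and then $\eta-e^{\mu t}\varphi-e^{2\mu t}\psi=O(e^{3\mu t})$. Hence $\psi$ is continuous on $\Gamma$.

Put $\chi=\psi+\varphi^2/2$. It satisfies \eqref{vc} and vanishes on the leads, and
\[
-\chi''+k^2\chi=3\varphi^2-(\varphi'^2+\kappa^2\varphi^2)+(2\kappa^2-3)\varphi^2=D .
\]
The function $\tilde\varphi$ is obtained in the same way from $-u(x,-t)$.

Finally, if $\varphi=2e^{-\kappa h}$ as stated, then $h$ satisfies \eqref{vc} and $\Gamma$ is balanced. The solution \eqref{sol} agrees with $u$ on the leads, and Lemma \ref{uniq} applies.
\end{proof}

We first treat a class that contains the tree and loop graphs of \cite{ASA}, with arbitrary lengths.

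\begin{theorem}\label{tree}
Suppose that every vertex carries a lead, and that the core becomes a tree when bonds with the same two ends are identified. Then an elastic solution exists if and only if $\Gamma$ is balanced. Every elastic solution has the form \eqref{sol}.
\end{theorem}

\begin{proof}
Let $u$ be elastic. By \eqref{onleads}, $\varphi\tilde\varphi=4$ and $\chi=0$ at every vertex. Call a bond \emph{pure} if $\varphi'/\varphi=-\tilde\varphi'/\tilde\varphi=\pm\kappa$ on it. The leads are pure. On a pure bond $D=0$, and so $\chi\equiv0$. By Lemma \ref{tails}, it suffices to show that every bond is pure.

Suppose not. The other bonds form a forest after the identification, and we choose a leaf $p$ of this forest. All bonds at $p$ that are not pure end at one vertex $p'$. The sums below run over these bonds. Write $\varphi(p')=e^{\kappa\ell}\varphi(p)$, so that $\tilde\varphi(p')=e^{-\kappa\ell}\tilde\varphi(p)$, and put
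\[
a_e=\frac{\cosh\kappa L_e-\cosh\kappa\ell}{\sinh\kappa L_e}.
\]
Solving \eqref{ode} on $e$ with the given end values, we find at $p$
\[
\frac{\partial\varphi}\varphi+\frac{\partial\tilde\varphi}{\tilde\varphi}=-2\kappa a_e,\qquad
D_e=\frac{2\kappa^2\varphi(p)\varphi(p')\,a_e}{\sinh\kappa L_e},\qquad
\partial\chi=\frac{D_e}k\tanh\frac{kL_e}2 .
\]
On pure bonds the left sides vanish. The Kirchhoff conditions at $p$ therefore give
\[
\sum w_ea_e=0,\qquad\sum w_ea_e\,g(L_e)=0,\qquad g(L)=\frac{\tanh(kL/2)}{\sinh\kappa L}.
\]
The number $a_e$ has the sign of $L_e-|\ell|$, so the first equation excludes $\ell=0$. The function $g$ is strictly decreasing, because $\tanh(kL/2)/L$ and $L/\sinh\kappa L$ are. Hence every term of
\[
\sum w_ea_e\big(g(L_e)-g(|\ell|)\big)=0
\]
is nonpositive, and each must vanish. So $L_e=|\ell|$ for all these bonds. They are then pure, which is a contradiction.
\end{proof}

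For the tree graph of \cite{ASA}, the three sum rules stated there are thus necessary as well as sufficient. For the loop graph, with leads $e_1,e_4$ and parallel bonds $e_2,e_3$, elastic transmission at any one speed is equivalent to
\[
L_2=L_3\qquad\text{and}\qquad\frac1{b_1}=\frac1{b_2}+\frac1{b_3}=\frac1{b_4}.
\]
We now allow any topology.

\begin{theorem}\label{general}
Let $\Gamma$ be any connected graph with finitely many bonds and exactly one incoming lead. If $\Gamma$ is balanced, its elastic solutions are exactly the kinks \eqref{sol}. If $\Gamma$ is not balanced, elastic solutions exist for at most finitely many speeds.
\end{theorem}

\begin{proof}
Let $e_0$ be the incoming lead and $p_0$ its vertex. For $\kappa>0$, let $\varphi_\kappa$ be the solution of $f''=\kappa^2f$ and \eqref{vc} that decays on the outgoing leads and equals $e^{\kappa x}+r(\kappa)e^{-\kappa x}$ on $e_0$. The coefficients of $e^{\pm\kappa x}$ on the bonds solve a square linear system. It is nonsingular, because a solution that decays on all leads has $\sum w_e\int(f'^2+\kappa^2f^2)=0$.

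For an elastic solution, the function $\varphi$ of Lemma \ref{tails} is a multiple of $\varphi_\kappa$. If $\Gamma$ is balanced, then $\varphi_\kappa$ is a multiple of $e^{-\kappa h}$, and the first assertion follows from that lemma. For the second, we assume that elastic solutions exist for infinitely many speeds and show that $\Gamma$ is balanced.

\emph{Two conditions.} Put $D_e(\kappa)=\kappa^2\varphi_\kappa^2-\varphi_\kappa'^2$. For independent $\kappa,k>0$ define
\[
\Phi(\kappa,k)=\sum_{e\ \text{finite}}w_eD_e(\kappa)\int_e\varphi_k\,dx .
\]
Multiply the last equation in \eqref{ode} by $w_e\varphi_k$, integrate by parts and sum over the bonds. The boundary terms cancel, because $\chi$ vanishes on the leads. Together with \eqref{onleads}, this gives
\begin{equation}\label{two}
r(\kappa)=0,\qquad\Phi\big(\kappa,\sqrt{4\kappa^2-6}\big)=0
\end{equation}
for infinitely many $\kappa>\sqrt2$.

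\emph{The conditions hold identically.} Divide the Kirchhoff equations by $\kappa$, and let $\Delta(\kappa)\ne0$ be the determinant of the system. By Cramer's rule, both $\Delta(\kappa)r(\kappa)$ and $k\kappa^{-2}\Delta(\kappa)^2\Delta(k)\Phi(\kappa,k)$ are finite sums
\[
S=\sum c_{ab}\,e^{a\kappa+bk}
\]
with real constants $a,b,c_{ab}$. We claim that if $S\not\equiv0$, then $S$ has only finitely many zeros on the curve $k=\sqrt{4\kappa^2-6}$, $\kappa\ge\sqrt2$.

On the curve $k=2\kappa-\tau$, where $\tau\sim3/(2\kappa)$ as $\kappa\to\infty$. Thus
\[
S=\sum_se^{s\kappa}S_s(\tau),\qquad S_s(\tau)=\sum_{a+2b=s}c_{ab}\,e^{-b\tau}.
\]
Take the largest $s$ with $S_s\not\equiv0$. This entire function vanishes to finite order at $0$, so $|S_s(\tau)|\ge c\kappa^{-m}$ for large $\kappa$ and some $m$. This term dominates the others, and so $S\ne0$ for large $\kappa$. Along the curve, $S$ is real-analytic for $\kappa>\sqrt{3/2}$, and the claim follows. By \eqref{two}, we conclude that $r\equiv0$ and $\Phi\equiv0$.

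\emph{Induction on the distance.} Let $h=-x$ on $e_0$, and let $h$ be the distance from $p_0$ elsewhere. Insert a vertex at each local maximum of $h$ inside a bond. This changes neither $\varphi_\kappa$ nor $\Phi$. Now $h$ has constant slope $\pm1$ on each bond, and we orient the bonds by increasing $h$.

Let $H$ be the value of $h$ at some vertex. Assume that $\varphi_\kappa=e^{-\kappa h}$, for all $\kappa>0$, on $e_0$ and on all bonds leaving vertices with $h<H$. For $H=0$ this is the statement $r\equiv0$. We prove \eqref{sr} at the vertices with $h=H$, and extend the assumption to the bonds leaving them.

By the assumption, $\varphi_\kappa=e^{-\kappa H}$ on the set $\{h=H\}$. The maximum principle gives $0\le\varphi_\kappa\le e^{-\kappa H}$ on $\{h\ge H\}$. Let $p'$ be a vertex with $h(p')>H$. By \eqref{vc}, the $w$-weighted mean of $\varphi_\kappa$ at a small fixed distance $\varepsilon$ from $p'$ equals $\varphi_\kappa(p')\cosh\kappa\varepsilon$. Hence
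\begin{equation}\label{above}
\varphi_\kappa(p')=o(e^{-\kappa H})\qquad(\kappa\to\infty).
\end{equation}

Let $p$ be a vertex with $h(p)=H$. On the entering bonds $\partial\varphi_\kappa(p)=\kappa e^{-\kappa H}$, and on an outgoing lead $\partial\varphi_\kappa(p)=-\kappa e^{-\kappa H}$. On a finite bond leaving $p$ and ending at $p'$,
\[
\partial\varphi_\kappa(p)=\kappa\,\frac{\varphi_\kappa(p')-\varphi_\kappa(p)\cosh\kappa L_e}{\sinh\kappa L_e}=-\kappa e^{-\kappa H}(1+o(1)).
\]
Letting $\kappa\to\infty$ in the Kirchhoff condition gives the sum rule \eqref{sr} at $p$.

Now fix $\kappa$ and let $k\to\infty$ in $ke^{kH}\Phi(\kappa,k)=0$. Bonds leaving vertices with $h<H$ have $D_e=0$. For any other finite bond, $k\int_e\varphi_k$ is $\tanh(kL_e/2)$ times the sum of the two end values of $\varphi_k$. By \eqref{above}, $ke^{kH}\int_e\varphi_k$ tends to $1$ if $e$ leaves a vertex with $h=H$, and to $0$ otherwise. Since $D_e=0$ on the leads, we obtain
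\begin{equation}\label{level}
\sum_{h(p)=H}\ \sum_{e\ \text{leaving}\ p}w_eD_e(\kappa)=0 .
\end{equation}
At each such $p$, the sum rule and the Kirchhoff condition give $\sum w_e\partial\varphi_\kappa=-\kappa\varphi_\kappa(p)\sum w_e$, with both sums over the leaving bonds. Therefore
\[
\sum_{e\ \text{leaving}\ p}w_eD_e(\kappa)=-\sum_{e\ \text{leaving}\ p}w_e\big(\partial\varphi_\kappa(p)+\kappa\varphi_\kappa(p)\big)^2 .
\]
By \eqref{level}, all these squares vanish. So $\varphi_\kappa=e^{-\kappa h}$ on every bond leaving $p$, which completes the induction.

Thus \eqref{sr} holds at every vertex. In particular no vertex was inserted, since an inserted vertex has no leaving bond. Hence $\Gamma$ is balanced.
\end{proof}

\section{Conclusions}

We have proved that the sum rule of \cite{ASA} is necessary for elastic transmission of the Klein--Gordon kink, and that the known explicit kinks are the only elastic solutions. This holds at every speed on star graphs and on the tree and loop graphs of Theorem \ref{tree}, where parallel bonds must also have equal lengths. On any finite graph with one incoming lead, elastic transmission at infinitely many speeds already forces the sum rule at every vertex and the equality of path lengths.

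Two questions remain open. First, outside the range of Theorem \ref{norate}(b) we use the rate in \eqref{el}. There our results say that the squared distance to the outgoing kinks cannot be $O(t^{-1-\varepsilon})$, but they do not exclude a slower decay to zero. Second, we do not know whether the finitely many exceptional speeds allowed by Theorem \ref{general} ever occur.

\end{document}
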